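# On self-training of summary data with decoy genotypes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genetic prediction models are usually built from summary statistics, but tuning and evaluating them calls for individual-level validation data. Resampling-based self-training avoids this need by splitting the summary statistics with Gaussian noise. Its high-dimensional theory covers linear estimators when the dimension $p$ is proportional to the sample size $n$. We show that every estimator can be self-trained, with no Gaussian approximation. Before training, we add about $k$ reference genotypes with invented phenotypes to the summary statistics. We then subtract the accuracy measured on these decoys from the in-sample accuracy. For case–control and other categorical traits, this evaluates any $M$ measurable learners with error $O(\sqrt{\log(eM)/k})$, in every dimension and under every genetic architecture. The resulting tuning rate is optimal, even among procedures that observe the phenotypes of the reference individuals. When $k\to\infty$ and $k+\log p=o(n)$, the standardized error is asymptotically standard normal for every learner, under mild regularity conditions. Quantitative traits are covered with an explicit rounding term. The genotype distribution may be unknown. It must satisfy one condition, which holds for standard hidden Markov models and is necessary for the dimension-free bound.

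**Keywords:** Genetic prediction; Model selection; Polygenic risk scores; Reference panel; Self-training; Summary statistics.

## 1 Introduction

A genome-wide association study (GWAS) typically releases the vector $s=X^{\mathsf T}y$ and withholds the individual records. An analyst who builds a polygenic score from $s$ can obtain genotypes from a public reference panel, but seldom the matching phenotypes. The difficulty is then to find out how well a fitted score predicts. Resampling methods such as PUMAS (Zhao et al., 2021) address this by drawing pseudo-training and pseudo-validation statistics from a Gaussian approximation.

Su, Huang, Jin and Zhao (2025) initiated the high-dimensional theory of this practice. They concluded that self-training has no asymptotic cost for estimators linear in $s$, under a random-effects linear model with $p\asymp n$. Their resampling covariance depends on the unknown effects and linkage disequilibrium (LD) matrix. They left two questions open. Does the no-cost property extend to the nonlinear methods used in practice? Can the uncertainty of self-training be quantified?

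Related results rely on Gaussianity or on particular estimators. Gaussian splitting applies to general learners when the statistic is approximately normal and its covariance is available (Neufeld et al., 2024; Liu et al., 2024). A single Gaussian vector with unknown covariance cannot be split into independent parts (Dharamshi et al., 2024). Li et al. (2022) and Knight and Duan (2023) study penalized regression from summary data, and Fu et al. (2024) derive limit laws for marginal and ridge-type scores.

In this paper, we answer both questions for a new self-training algorithm, in which unphenotyped reference individuals take the place of a validation sample. We make three contributions.

- Theorem 1 gives a finite-sample guarantee for all measurable learners, including hard thresholding, the Lasso, Bayesian samplers and neural networks. It assumes no regression model. For categorical traits, the bound does not involve $p$.
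- Theorem 2 gives a limit law for categorical traits that is the same for all learners, and hence confidence intervals.
- Theorem 3 shows that the tuning rate is optimal and that our condition on the genotypes cannot be removed.

A change of algorithm is needed for results of this kind. Gaussian resampling can fail when $p\gg n^2$, even with independent variants and known covariance (Proposition 2).

Several of our ideas have precedents. The closest is Garg et al. (2021), who add randomly labeled examples to a training set. They obtain one-sided error bounds for particular classifiers, which are tight when the random labels are not fitted. Inserted records are also used in privacy auditing (Steinke et al., 2023). Our proof combines a pairing argument, in the spirit of Steinke and Zakynthinou (2020), with the information bound of Russo and Zou (2016). The new point is that a learner which sees only a sum overfits real and invented labels by nearly the same amount, however large that amount is.

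Section 2 sets out the model and the algorithm. Section 3 states the main results, and Section 4 extends them to ensembles and multi-ancestry data. Section 5 gives lower bounds, and Section 6 discusses limitations. Complete proofs are in the supplementary material. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|b\|_\Sigma^2=b^{\mathsf T}\Sigma b$, and $\mathrm I(\cdot\,;\cdot)$ for mutual information. The letters $c_0$ and $C$ denote positive absolute constants that may change between lines.

## 2 Self-training with decoys

### 2.1 The data and conditions

The GWAS consists of independent pairs $(x_i,y_i)\in\mathbb R^p\times\mathbb R$, $i\le n$, with $\mathbb E(1+y_i^2)\|x_i\|^2<\infty$. They need not be identically distributed. Put
$$s=\sum_{i=1}^n y_ix_i,\qquad \mu=\mathbb Es/n .$$
Reference genotypes are i.i.d. draws from a law $Q$ with mean zero and covariance $\Sigma$, independent of the GWAS. Neither $Q$ nor $\Sigma$ is known.

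**Condition 1.** For independent $x,w\sim Q$, almost surely,
$$\mathbb E\big[e^{\langle v,x-w\rangle}\mid x+w\big]\le e^{K\|v\|^2}\qquad\text{for all }v\in\mathbb R^p .$$

Recovering $x-w$ from $x+w$ is a phasing problem. Condition 1 says that the uncertainty about phase is not coherent along the whole genome. It holds in the usual models, with $K$ independent of $p$.

**Proposition 1.**

(a) *Let $x=(\phi_1(h_1),\dots,\phi_d(h_d))$, where $(h_l)$ is a finite-state Markov chain and each vector-valued $\phi_l$ has a range of diameter at most $B$. Suppose the transition probabilities satisfy $\eta\gamma_l(z)\le T_l(h,z)\le\gamma_l(z)$ for some $\eta>0$ and functions $\gamma_l$. Then Condition 1 holds with $K=B^2/(2\eta^4)$.*

(b) *Condition 1 holds if $Q$ has density $e^{-\Psi}$ with $\nabla^2\Psi\succeq I/K$.*

(c) *Condition 1 is preserved by concatenating independent vectors. If it holds for $x$ with constant $K$, it holds for $Ax$ with constant $\|A\|^2K$.*

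Part (a) with $\eta=1$ covers independent blocks with arbitrary LD inside each block. Random emissions can be included in the state. Part (a) therefore also covers the model of Li and Stephens (2003), with a bounded number of templates and switching probabilities between blocks bounded below. The proposition covers the design $x=\Sigma^{1/2}x_0$ of Su et al. (2025) when the entries of $x_0$ are bounded or Gaussian.

The participants fall into $H$ phenotype classes, and we condition on the memberships $c(i)$. The analyst knows the size $n_c=\omega_cn$ of each class and a representative phenotype value $a_c$. Write $r_i=y_i-a_{c(i)}$. For a *categorical* trait, $r_i=0$. For a quantitative trait, the classes are the bins of a histogram.

**Condition 2.** The law $P_i$ of $x_i$ has a density with respect to $Q$, and $\Lambda_i=\int(dP_i/dQ)^2\,dQ<\infty$.

Suppose that $Q$ is the genotype law of the population, and that class $c$ is sampled from a phenotype range of population probability $\pi_c$. Bayes' rule gives $dP_i/dQ\le1/\pi_c$, so $\Lambda_i\le1/\pi_c$. Thus **Condition 2 holds under every genetic architecture**, and it allows cases to be oversampled.

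Our bounds use the quantities
$$J=\frac1n\sum_{i=1}^n a_{c(i)}^2\log(e\Lambda_i),\qquad \Delta^2=\frac1{np}\sum_{i=1}^n\mathbb E\big[r_i^2\|x_i\|^2\big].$$
For a standardized case–control trait, $J\le\log(e/\min_c\pi_c)$ and $\Delta=0$.

### 2.2 Training algorithm and accuracy measures

The out-of-sample accuracy of a score $x^{\mathsf T}b$ is
$$R(b)=\langle\mu,b\rangle/\|b\|_\Sigma .$$
If the phenotype is standardized and the class proportions are those of the population, $R^2(b)$ is the usual out-of-sample $R^2$. In a standardized case–control study, $R(b)$ is $\sqrt{\omega_1\omega_2}$ times the case–control difference in mean score, measured in population standard deviations.

A *learner* is any measurable map $f(\cdot,\xi)$ from a summary vector to a unit vector. The normalization is harmless because $R$ is scale invariant. The variable $\xi$ collects all other inputs, such as annotations, a random seed, or an LD matrix from the rest of the panel. We require $\xi$ to be independent of the GWAS and of everything drawn in Algorithm 1.

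> **Algorithm 1: Self-training with decoys**
>
> **Input:** $s$; the pairs $(n_c,a_c)$; learners $f_1,\dots,f_M$; an integer $k$ with $\max_c\omega_c^{-1}\le k\le n$; a noise level $\tau\ge0$, with $\tau=0$ for categorical traits.
>
> 1. Assign $k_c=\lceil k\omega_c\rceil$ reference individuals to class $c$. These are the *decoys*. Let $\bar w_c$ be their mean genotype.
> 2. Draw $g\sim N(0,I_p)$ and form the training statistic $s^{(\mathrm{tr})}=s+\sum_ck_ca_c\bar w_c+\tau g$.
> 3. Form the validation statistic $\hat\mu=s/n-\sum_c\omega_ca_c\bar w_c$.
> 4. Fit $\hat\beta_\theta=f_\theta(s^{(\mathrm{tr})},\xi)$ for $\theta\le M$.
> 5. Let $\hat\Sigma$ be the second-moment matrix of $k$ further reference individuals, and set $\hat R_\theta=\langle\hat\mu,\hat\beta_\theta\rangle/\|\hat\beta_\theta\|_{\hat\Sigma}$.
>
> **Output:** the values $\hat R_\theta$ and the score $\hat\beta_{\hat\theta}$, where $\hat\theta$ maximizes $\hat R_\theta^2$.

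The returned score is trained on all $n$ participants and is not refitted.

### 2.3 Intuition for Algorithm 1

Take a categorical trait, and pair a participant $x$ with a decoy $w$ of the same class. The learner sees this pair only through $x+w$. If the trait has no genetic component, then $x$ and $w$ are exchangeable and $\mathbb E[x-w\mid x+w]=0$. Every learner then overfits the two equally on average.

With a genetic component, $x$ and $w$ have different laws, and the symmetry is lost. However, the discrepancy between these laws is bounded in terms of the class frequency, whatever $p$ is. We will show that $\mathbb E[x-w\mid x+w]$ consequently has Euclidean norm of order one, although $x-w$ has norm of order $\sqrt p$. Averaging over $k$ independent pairs then leaves an error of order $k^{-1/2}$.

## 3 Guarantees for arbitrary estimators

### 3.1 A finite-sample bound

Two lemmas make the intuition precise. Both assume Condition 1.

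**Lemma 1.** *Let $(x,w)$ have a density $L$ with respect to $Q\otimes Q$, with $\int L^2\,d(Q\otimes Q)\le\Lambda$. Put $G=x+w$, $D=x-w$ and $m=\mathbb E[D\mid G]$. There is a function $\nu=\nu(G)$ such that*
$$\mathbb E\nu\le K\log(e\Lambda),\qquad \mathbb E\nu^2\le CK^2\Lambda,\qquad \|m\|^2\le8\nu,$$
*and*
$$\mathbb E\big[e^{\langle v,D-m\rangle}\mid G\big]\le e^{C\nu\|v\|^2}\quad\text{for all }v.$$
*In particular, $\mathbb E[\langle v,D\rangle^4\mid G]\le C\nu^2$ for all unit vectors $v$.*

**Lemma 2.** *Take finitely many independent pairs as in Lemma 1, with constants $\Lambda^{(j)}$, and real weights $\alpha_j$. Put*
$$T=\sum_j\alpha_j(D_j-\mathbb ED_j),\qquad V=K\sum_j\alpha_j^2\log(e\Lambda^{(j)}).$$
*Let $\mathcal F$ be generated by the sums $G_j$ and by a random element independent of the pairs. Then every random unit vector $b$ satisfies*
$$\mathbb E|\langle b,T\rangle|\le C\sqrt{V\,\{1+\mathrm I(b;T\mid\mathcal F)\}} .$$

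Our main result follows from these lemmas. We use the convention $0/0=0$.

**Theorem 1.** *Under Conditions 1 and 2, for all $n$ and $p$ and all learners $f_1,\dots,f_M$, Algorithm 1 satisfies*
$$\mathbb E\max_{\theta\le M}\big|\langle\hat\mu-\mu,\hat\beta_\theta\rangle\big|\le\mathcal E:=C\sqrt{KJ}\left(\sqrt{\frac{\log(eM)}{k}}+\frac{\Delta\sqrt p}{\tau}\right)+\Delta\sqrt{\frac pn}.$$
*In particular, for a categorical trait and in every dimension,*
$$\mathbb E\max_{\theta\le M}\big|\langle\hat\mu-\mu,\hat\beta_\theta\rangle\big|\le C\sqrt{\frac{KJ\log(eM)}{k}}. \tag{1}$$

*Proof sketch.* Up to rounding, $\hat\mu-\mu$ is an average of statistics of the form $T$, one for each way of pairing the decoys with participants of the same class. Fix one such pairing. For a categorical trait, all the fitted scores are functions of the pair sums and of variables independent of the pairs. Selecting the worst score adds information at most $\log M$. For a quantitative trait, the rounding residuals reach the learner through a Gaussian channel, which adds at most $kp\Delta^2/\tau^2$ on average. Lemma 2 gives the bound. The full proof is in Section S.2.

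The rate in (1) is that of an independent validation sample of $k$ phenotyped individuals. It leads to a guarantee for tuning.

**Corollary 1.** *Assume Conditions 1 and 2, with $K$, $\|\Sigma^{-1}\|$ and $\|\mu\|$ bounded.*

(a) *If $\mathcal E'=\mathcal E+\sqrt{\log(eM)/k}\to0$, then*
$$\max_\theta|\hat R_\theta-R(\hat\beta_\theta)|=O_p(\mathcal E'),\qquad R^2(\hat\beta_{\hat\theta})\ge\max_\theta R^2(\hat\beta_\theta)-O_p(\mathcal E').$$

(b) *Suppose that $f_\theta=F_\theta/\|F_\theta\|$, where each $F_\theta$ is $1$-Lipschitz and $\sqrt{np}/\min_\theta\|F_\theta(s)\|=O_p(1)$. Then*
$$\max_\theta|R(\hat\beta_\theta)-R(f_\theta(s))|=O_p\big(\sqrt{(Jk+\tau^2)/n}\big).$$

Part (a) holds for all learners. Part (b) says that stable learners with dense output are unaffected by the decoys when $Jk+\tau^2=o(n)$. The selected score then matches the best candidate trained on the untouched full GWAS. Reference-panel least squares with a ridge term and any convex penalty is Lipschitz in $s$.

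For quantitative traits, consider a random sample with bounded genotype entries, $K=O(1)$, and a continuous phenotype with $\mathbb Ey^4=O(1)$. Let $k\to\infty$ with $k\le n/\log^2n$. Use $H=\lfloor k/2\rfloor$ equiprobable intervals and $a_c=\mathbb E[y\mid c]$. By Chernoff's bound, all $k\omega_c\ge1$ with probability tending to one, and $J=O_p(\log k)$. Clipping $y$ at $\pm t$ shows that the rounding residual has $L^2$ norm $O(t^{-1}+tH^{-1/2})$. Hence $\Delta=O_p(k^{-1/4})$.

If $p=O(n)$, the choice $\tau^2=nk^{-1/4}$ makes both $\mathcal E$ and $(Jk+\tau^2)/n$ vanish whenever $\log M=o(k/\log k)$. This is the proportional regime of Su et al. (2025), now without linearity of the estimator or of the phenotype model. If $y$ has a density bounded below on a bounded interval that supports it, then $\Delta=O(1/k)$. The dimension may then grow almost as fast as $nk^2$.

### 3.2 The limiting distribution

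The constant $K$ can be large when LD is strong. When $k\ll n$, it does not appear in the leading error term.

**Condition 3.** The trait is categorical, $H$ is fixed, and $\sum_c\omega_ca_c^2=1$. Genotypes in class $c$ have a common law $P_c$. The quantities $K$, $\max_i\Lambda_i$, $\max_c\omega_c^{-1}$ and $\|\Sigma^{-1}\|$ are bounded. Finally, $Q(dP_c/dQ<\epsilon)\to0$ for every $c$ and every sequence $\epsilon\to0$.

The last requirement says that genotypes rarely rule out a class. It holds in logistic and probit models whose genetic score, linear or not, is bounded in probability.

**Theorem 2.** *Assume Conditions 1–3, $k\to\infty$ and $k+\log p=o(n)$. For every sequence of learners, the fitted score $\hat\beta$ satisfies*
$$\sqrt k\;\frac{\langle\hat\mu-\mu,\hat\beta\rangle}{\|\hat\beta\|_\Sigma}\ \xrightarrow{d}\ N(0,1).$$
*Consequently, $\langle\hat\mu,\hat\beta\rangle\pm z_{1-\alpha/2}\|\hat\beta\|_{\hat\Sigma}/\sqrt k$ covers $\langle\mu,\hat\beta\rangle$ with probability tending to $1-\alpha$.*

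For comparison, take a balanced binary trait with $\omega_c=\pi_c=1/2$. A balanced validation sample of $k$ phenotyped individuals estimates $\langle\mu,b\rangle$ with variance $\{1-R^2(b)\}\|b\|_\Sigma^2/k$. For this purpose, one decoy is therefore asymptotically worth $1-R^2$ phenotyped individuals. The normalized difference of two learners is again a learner, so Theorem 2 also gives intervals for comparing methods.

## 4 Ensemble learning and multi-ancestry data

Ensemble weights may be chosen with the same decoys that are used to evaluate the ensemble.

**Corollary 2.** *Under Conditions 1 and 2,*
$$\mathbb E\sup_{\|\lambda\|_1\le1}\Big|\Big\langle\hat\mu-\mu,\sum_\theta\lambda_\theta\hat\beta_\theta\Big\rangle\Big|\le\mathcal E .$$
*The expected supremum over all unit vectors in the span of $\hat\beta_1,\dots,\hat\beta_M$ is at most $2\mathcal E$, with $M$ replaced by $5^M$ in $\mathcal E$.*

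Summary statistics from independent cohorts of other ancestries can be placed in $\xi$. All the results above thus cover arbitrary multi-ancestry learners, with no assumption on the auxiliary populations.

The GWAS itself may also pool several ancestries, provided that the classes separate them and each class receives decoys of its own ancestry. Theorem 1 then holds with class-specific centered laws $Q_c$ satisfying Condition 1, because its proof never pairs individuals from different classes.

## 5 Limits of self-training

**Theorem 3.**

(a) *(The tuning rate is optimal.) Let $M\ge4$, $k\ge1$ and $n$ be even. There are $M$ fixed scores $b_\theta$ and a family of balanced case–control models with the following properties. The quantities $K$, $J$, $\|\Sigma^{-1}\|$ and $\|\mu\|$ are bounded by absolute constants. Every selector $\hat\theta$ based on $s$ and on $k$ reference individuals, even with their phenotypes, satisfies in some model*
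$$\mathbb E\Big[\max_\theta R^2(b_\theta)-R^2(b_{\hat\theta})\Big]\ge c_0\min\Big\{1,\sqrt{(\log M)/k}\Big\}.$$

(b) *(Condition 1 is necessary for (1).) Let $Q$ be any centered law with finite variance. Suppose that (1) holds with a common constant $K$ for every reference law $Q^{\otimes N}$, $N\ge1$, and for all studies and learners. Then $Q$ satisfies Condition 1 with constant $CK$.*

(c) *(Sub-Gaussian genotypes are not enough for any method.) Let $p=n$ be even and let $Q=\frac12N(0,I)+\frac12N(0,2I)$ be known. For every estimator of $\langle\mu,s/\|s\|\rangle$ based on $s$ and a reference panel of any size, there is a balanced case–control model with $\Lambda_i\le2e^2$ in which the error exceeds $1/3$ with probability at least $1/2-o(1)$.*

We next compare with Gaussian resampling. For a fixed training fraction $q\in(0,1)$, it uses
$$s_{\mathrm G}^{(\mathrm{tr})}=qs+\sqrt{q(1-q)}\,\operatorname{Cov}(s)^{1/2}g,\qquad \hat\mu_{\mathrm G}=\frac{s-s_{\mathrm G}^{(\mathrm{tr})}}{(1-q)n}.$$

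**Proposition 2.** *Let the variants be i.i.d. standardized binomial genotypes with a fixed allele frequency in $(0,1/2)$. Let the standardized case–control trait be independent of them, with a fixed case fraction in $(0,1/2)$. Then $\mu=0$. If $n\to\infty$ and $p/n^2\to\infty$, there is a learner $b$ of $s_{\mathrm G}^{(\mathrm{tr})}$ with $|\langle\hat\mu_{\mathrm G},b\rangle|\to\infty$ in probability.*

In the same model, (1) bounds the expected error of Algorithm 1 by $O(k^{-1/2})$ for every learner.

## 6 Discussion

Self-training does not require a linear estimator, a phenotype model or approximately Gaussian summary statistics. It is enough that the learner sees the data through a sum and that the genotypes satisfy Condition 1. Reference genotypes without phenotypes then do the work of a validation sample.

The results have limitations. Participants must be independent, and the decoys must come from the same population as the participants. For quantitative traits, the method needs a histogram of the phenotype and the bound depends on $p$. We have proved the limit law only for categorical traits. Rare variants and long-range LD can make $K$ large, so the sample size at which Theorem 2 becomes accurate needs empirical study. We report no numerical experiments.

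# Supplementary material

## S.1 Preliminary results

### S.1.1 Proof of Lemma 1

Write $\mathbb E_0$ for expectation under $Q\otimes Q$, and define
$$\varrho=\frac{\mathbb E_0[L^2\mid G]^{1/2}}{\mathbb E_0[L\mid G]}\ge1,\qquad \nu=K\log(e\varrho).$$
The denominator is almost surely positive under the law of $(x,w)$. Moreover,
$$\mathbb E\varrho\le\mathbb E_0\big[\mathbb E_0[L^2\mid G]^{1/2}\big]\le\sqrt\Lambda .$$
Jensen's inequality gives the bound on $\mathbb E\nu$. The inequality $\log^2(e\varrho)\le C\varrho$ gives the bound on $\mathbb E\nu^2$.

By Bayes' rule, the Cauchy–Schwarz inequality and Condition 1,
$$\mathbb E\big[e^{\langle v,D\rangle}\mid G\big]=\frac{\mathbb E_0[Le^{\langle v,D\rangle}\mid G]}{\mathbb E_0[L\mid G]}\le\varrho\,e^{2K\|v\|^2}. \tag{S.1}$$
Hence $\langle v,m\rangle\le\log\varrho+2K\|v\|^2$. Taking $v=m/(4K)$ yields $\|m\|^2\le8K\log\varrho\le8\nu$.

For a unit vector $v$, Chernoff's bound and (S.1) give
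$$\mathbb P(|\langle v,D\rangle|>t\mid G)\le\min\{1,\,2\varrho e^{-t^2/(8K)}\}\le e\cdot e^{-t^2/(8\nu)}.$$
The second step uses $\min\{1,z\}\le z^{1/\log(e\varrho)}$. The fourth-moment bound and the centered exponential-moment bound follow from this sub-Gaussian tail (Vershynin, 2018, Proposition 2.5.2 and Lemma 2.6.8). ∎

### S.1.2 Proof of Lemma 2

Write $T=T_1+T_2$, where
$$T_1=\sum_j\alpha_j(m_j-\mathbb Em_j),\qquad T_2=\sum_j\alpha_j(D_j-m_j).$$
The summands of $T_1$ are independent and centered. Lemma 1 therefore gives $\mathbb E\|T_1\|^2\le8V$. Thus $\mathbb E|\langle b,T_1\rangle|\le\sqrt{8V}$, however $b$ depends on the data.

Given $\mathcal F$, the pairs remain independent. Hence
$$\mathbb E[e^{\langle v,T_2\rangle}\mid\mathcal F]\le e^{W\|v\|^2},\qquad W=C\sum_j\alpha_j^2\nu_j .$$
Let $\iota$ be the relative entropy of the conditional law of $(b,T_2)$ given $\mathcal F$, with respect to the product of its marginals. Since $T_1$ is $\mathcal F$-measurable, $\mathbb E\iota=\mathrm I(b;T\mid\mathcal F)$.

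Under the product of the marginals, $e^{\lambda|\langle b,T_2\rangle|}$ has mean at most $2e^{\lambda^2W}$. The Donsker–Varadhan inequality gives, for all $\lambda>0$,
$$\lambda\,\mathbb E[|\langle b,T_2\rangle|\mid\mathcal F]\le\iota+\log2+\lambda^2W .$$
Optimizing over $\lambda$ and applying the Cauchy–Schwarz inequality,
$$\mathbb E|\langle b,T_2\rangle|\le2\,\mathbb E\sqrt{W(\iota+\log2)}\le C\sqrt{V\{1+\mathrm I(b;T\mid\mathcal F)\}}. \qquad ∎$$

### S.1.3 A two-sample consequence

**Lemma S.1.** *Take two independent i.i.d. samples, each of size at least $\ell$, with means $\bar u$ and $\bar v$. Suppose their densities with respect to $Q$ have second moments $\Lambda'$ and $\Lambda''$. Let the unit vector $b$ be a function of the pooled sum of both samples and of an independent random element. Then*
$$\mathbb E\big|\langle b,\bar u-\bar v-\mathbb E(\bar u-\bar v)\rangle\big|\le C\sqrt{K\log(e\Lambda'\Lambda'')/\ell}.$$

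*Proof.* The vector $\bar u-\bar v$ is the average of $\ell^{-1}\sum_jD_j$ over all choices of $\ell$ disjoint pairs with one member from each sample. For each choice, $b$ is a function of the pair sums and of variables independent of the pairs. Apply Lemma 2 with zero information, and average. ∎

## S.2 Proofs of Theorem 1 and its corollaries

**Part I: Reduction to pairs.** Index the decoys by $j$, and let $c_j$ be the class of decoy $w_j$. A *matching* $\sigma$ assigns to each decoy a distinct participant of the same class. Matchings exist because $k_c\le n_c$. Let $\operatorname{Av}_\sigma$ denote the uniform average over matchings. A given participant of class $c$ appears in a fraction $k_c/n_c$ of them, and $k\omega_c\le k_c\le2k\omega_c$.

Put $\alpha_j=\omega_{c_j}a_{c_j}/k_{c_j}$ and
$$T_\sigma=\sum_j\alpha_j\big(x_{\sigma(j)}-w_j-\mathbb Ex_{\sigma(j)}\big).$$
Since $y_i=a_{c(i)}+r_i$, we have
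$$\hat\mu-\mu=\operatorname{Av}_\sigma T_\sigma+\frac1n\sum_i\big(r_ix_i-\mathbb E[r_ix_i]\big). \tag{S.2}$$
By independence, the last vector has expected norm at most $\Delta\sqrt{p/n}$.

Because $\mathbb Ew_j=0$, each $T_\sigma$ has the form required by Lemma 2, with $\Lambda^{(j)}=\Lambda_{\sigma(j)}$. The corresponding quantities $V_\sigma$ satisfy
$$\operatorname{Av}_\sigma V_\sigma=K\sum_c\frac{\omega_c^2a_c^2}{k_cn_c}\sum_{i:c(i)=c}\log(e\Lambda_i)\le\frac{KJ}{k}. \tag{S.3}$$

**Part II: The information available to the learner.** Let $\theta^*$ maximize $|\langle\hat\mu-\mu,\hat\beta_\theta\rangle|$, and put $b=\hat\beta_{\theta^*}$. Fix $\sigma$. Let $\mathcal F_\sigma$ be generated by the sums $x_{\sigma(j)}+w_j$, the records of the unmatched participants, and $\xi$. Then
$$s^{(\mathrm{tr})}=\sum_ja_{c_j}(x_{\sigma(j)}+w_j)+\sum_{i\text{ unmatched}}y_ix_i+(Z_\sigma+\tau g),\qquad Z_\sigma=\sum_jr_{\sigma(j)}x_{\sigma(j)}.$$
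The first two sums are $\mathcal F_\sigma$-measurable. Thus $b$ is determined by $\mathcal F_\sigma$, $Z_\sigma+\tau g$ and $\theta^*$. The noise $g$ is independent of the data. The chain rule, data processing and the capacity bound for the Gaussian channel give
$$\mathrm I(b;T_\sigma\mid\mathcal F_\sigma)\le\log M+\mathrm I(Z_\sigma;Z_\sigma+\tau g)\le\log M+\frac{\operatorname{tr}\operatorname{Cov}(Z_\sigma)}{2\tau^2}.$$
If $\Delta=0$, then $Z_\sigma=0$ and the last term is absent. Since the participants are independent and $k_c/n_c\le2k/n$,
$$\operatorname{Av}_\sigma\mathrm I(b;T_\sigma\mid\mathcal F_\sigma)\le\log M+kp\Delta^2/\tau^2. \tag{S.4}$$

**Part III: Conclusion.** Apply Lemma 2 to each matching, and then apply the Cauchy–Schwarz inequality to the average. By (S.3) and (S.4),
$$\operatorname{Av}_\sigma\mathbb E|\langle b,T_\sigma\rangle|\le C\sqrt{\frac{KJ}{k}\Big(\log(eM)+\frac{kp\Delta^2}{\tau^2}\Big)}.$$
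Together with (S.2), this proves Theorem 1. ∎

**Proof of Corollary 1.** Condition 1 and Jensen's inequality give $\mathbb E_Qe^{\langle v,x\rangle}\le e^{K\|v\|^2}$. Expanding Condition 1 at $v=0$ gives $\Sigma\preceq KI$. The individuals defining $\hat\Sigma$ are independent of the fitted scores. Bernstein's inequality and a union bound therefore give
$$\max_\theta\big|\|\hat\beta_\theta\|_{\hat\Sigma}^2-\|\hat\beta_\theta\|_\Sigma^2\big|=O_p\big(\sqrt{\log(eM)/k}\big). \tag{S.5}$$
The denominators $\|\hat\beta_\theta\|_\Sigma$ are bounded below and $R$ is bounded. Theorem 1 now yields the first claim in (a). The second follows because the regret is at most $2\max_\theta|\hat R_\theta^2-R^2(\hat\beta_\theta)|$.

For (b), we have
$$\mathbb E\|s^{(\mathrm{tr})}-s\|^2=\sum_ck_ca_c^2\operatorname{tr}\Sigma+\tau^2p\le(2KJk+\tau^2)p .$$
Also $\|\hat\beta_\theta-f_\theta(s)\|\le2\|s^{(\mathrm{tr})}-s\|/\|F_\theta(s)\|$, and $R$ has a bounded Lipschitz constant on the unit sphere. ∎

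**Proof of Corollary 2.** The first supremum equals the maximum in Theorem 1. For the second, use Gram–Schmidt to choose an orthonormal basis of the span measurably. The unit sphere of the span has a $1/2$-net of at most $5^M$ points, whose coordinates in this basis depend only on the dimension of the span. Each net point is a learner. The supremum over the sphere is at most twice the maximum over the net, to which Theorem 1 applies. ∎

## S.3 Proof of Theorem 2

We use two known results.

- *Matrix Hoeffding inequality* (Tropp, 2012, Theorem 1.3, after integration). Independent centered symmetric $p\times p$ matrices with $\|A_j\|\le t$ satisfy $\mathbb E\|\sum_{j\le N}A_j\|\le Ct\sqrt{N\log(2p)}$.
- *Finite-population central limit theorem* (Hájek, 1960, in Lyapunov form). Let $u_1,\dots,u_N$ have mean $\bar u$, variance $v$ and fourth central moment $\kappa$. Suppose that $\ell\to\infty$, $\ell/N\to0$ and $\kappa/(\ell v^2)\to0$. Then the sum of $(u_i-\bar u)/\sqrt{\ell v}$ over a simple random sample of size $\ell$ converges in law to $N(0,1)$.

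Write $b=\hat\beta$. Let $\bar x_c$ be the mean genotype of the participants in class $c$, and put $m_c=\mathbb E\bar x_c$. Then
$$\hat\mu-\mu=\sum_c\omega_ca_c(\bar x_c-\bar w_c-m_c). \tag{S.6}$$
Parts I–III treat one class $c$.

**Part I: An exchangeable pool.** Choose $\epsilon\to0$ such that $n\epsilon/(k+\log p)\to\infty$. Let $A=\{dP_c/dQ\ge2\epsilon\}$ and $\delta=1-Q(A)$. Condition 3 gives $\delta\to0$. Let $Q'$ and $Q''$ be $Q$ conditioned on $A$ and on its complement. For large $n$ we have $\epsilon,\delta\le1/2$, and so
$$Q=(1-\delta)Q'+\delta Q'',\qquad P_c=\epsilon Q'+(1-\epsilon)P'$$
for a probability measure $P'\le2P_c$. The densities of $Q'$ and $P'$ with respect to $Q$ have bounded second moments. The density of $Q''$ has second moment $1/\delta$. If $\delta=0$, all terms involving $Q''$ are absent.

Generate each genotype by first drawing its mixture component, which we call its *type*. The *pool* consists of all individuals of type $Q'$, whether participants or decoys. We use the following notation.

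- The pool has $N$ members $z_1,\dots,z_N$, with mean $\bar z$.
- There are $n'$ participants of type $P'$, with mean $\bar x'$.
- There are $k''$ decoys of type $Q''$, with mean $\bar w''$.

In probability, $N/(k+\log p)\to\infty$, $n'/n_c\to1$ and $k''/k_c\to0$. Deviations from $\bar z$ sum to zero over the pool. Omitting empty groups, we obtain
$$\bar x_c-\bar w_c=\underbrace{\frac{n'}{n_c}(\bar x'-\bar z)-\frac{k''}{k_c}(\bar w''-\bar z)}_{\Omega}\;-\;\Big(\frac1{k_c}+\frac1{n_c}\Big)\sum_{\text{decoys }j\text{ in the pool}}(w_j-\bar z). \tag{S.7}$$

**Part II: The term $\Omega$.** Given all types, $b$ depends on the individuals of class $c$ only through their total sum. With probability tending to one, $N\ge k''$. On this event, two applications of Lemma S.1 give
$$\mathbb E\big[\,|\langle b,\Omega-\mathbb E[\Omega\mid\text{types}]\rangle|\ \big|\ \text{types}\big]=O\Big(\min(n',N)^{-1/2}+\frac{\sqrt{k''\log(e/\delta)}}{k_c}\Big).$$
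Since $\mathbb Ek''=k_c\delta$ and $\delta\log(e/\delta)\to0$, the right side is $o_p(k^{-1/2})$.

The vector $\mathbb E[\Omega\mid\text{types}]$ is linear in the two fractions $n'/n_c$ and $k''/k_c$. When they equal their means $1-\epsilon$ and $\delta$, it equals
$$(m_c-\mathbb E_{Q'}x)-(0-\mathbb E_{Q'}x)=m_c .$$
The two fractions have standard deviations at most $n_c^{-1/2}$ and $(\delta/k_c)^{1/2}$. Lemma 1 implies $\|\mathbb ED\|^2\le8K\log(e\Lambda)$, so their coefficient vectors have norms $O(1)$ and $O(\sqrt{\log(e/\delta)})$. Therefore
$$\langle b,\Omega-m_c\rangle=o_p(k^{-1/2}). \tag{S.8}$$

**Part III: Moments of the scores in the pool.** Condition on the types. Let $u_i=\langle b,z_i\rangle$ and $v=(N-1)^{-1}\sum_i(u_i-\bar u)^2$. We claim that
$$v=\|b\|_\Sigma^2+o_p(1),\qquad \frac1N\sum_i(u_i-\bar u)^4=O_p(1). \tag{S.9}$$

For any two pool members, $b$ is a function of their sum and of variables independent of them. Lemma 1 gives $\mathbb E(u_i-u_l)^4=O(1)$. The second claim follows by Jensen's inequality.

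For the first claim, put $N'=\lfloor N/2\rfloor$. The variance $v$ is the average of
$$\frac1{2N'}\sum_{j\le N'}\langle b,D_j\rangle^2 \tag{S.10}$$
over all choices of $N'$ disjoint pairs in the pool. It suffices to bound the $L^1$ distance from (S.10) to $\|b\|_\Sigma^2$ for one such choice.

Condition further on the pair sums and on all variables outside the pairs. This fixes $b$ and leaves the differences independent. By Lemma 1, the conditional variance of (S.10) has expectation $O(1/N')$. Its conditional mean is
$$\tfrac12\,b^{\mathsf T}\bar\Gamma b,\qquad \bar\Gamma=\frac1{N'}\sum_j\Gamma_j,\qquad \Gamma_j=\mathbb E[D_jD_j^{\mathsf T}\mid G_j].$$
The matrices $\Gamma_j$ are i.i.d. with mean $2\operatorname{Cov}(Q')$, and Lemma 1 gives $\mathbb E\|\Gamma_j\|^2=O(1)$. Truncating at $\|\Gamma_j\|\le t$ and applying the matrix Hoeffding inequality,
$$\mathbb E\|\bar\Gamma-2\operatorname{Cov}(Q')\|=O\Big(t\sqrt{\log(2p)/N'}+1/t\Big).$$
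This vanishes for $t=\{N'/\log(2p)\}^{1/4}$.

Finally, $\|dQ'/dQ-1\|_{L^2(Q)}=O(\sqrt\delta)$, and unit projections of $Q$ have bounded fourth moments. The Cauchy–Schwarz inequality gives $\|\operatorname{Cov}(Q')-\Sigma\|=O(\sqrt\delta)$. This proves (S.9).

**Part IV: The limit law.** Condition on the types, on $\xi$, on all individuals outside the pools, and on the multiset of genotypes in each pool. This fixes $s^{(\mathrm{tr})}$, and hence $b$. The members of a pool were drawn i.i.d., so its $k_c-k''$ decoys now form a simple random sample from it. These samples are independent across classes.

By (S.9) and the lower bound on $\Sigma$, the hypotheses of the finite-population theorem hold in probability. Apply that theorem along almost surely convergent subsequences, and use (S.7) and (S.8). The variables
$$\sqrt{k_c}\,\langle b,\bar x_c-\bar w_c-m_c\rangle/\|b\|_\Sigma,\qquad c\le H,$$
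converge jointly to independent standard normals. Since $k\sum_c\omega_c^2a_c^2/k_c\to1$, the limit law follows from (S.6). The coverage statement follows from (S.5) with $M=1$ and Slutsky's theorem. ∎

## S.4 Proof of Theorem 3

**Part (a).** Work in $\mathbb R^{M+1}$ with basis $e_0,\dots,e_M$, and put
$$\delta=\tfrac12\min\big\{1,\sqrt{(\log M)/(k+1)}\big\}.$$
In model $t\in\{1,\dots,M\}$, the phenotype $y=\pm1$ is balanced and
$$x\mid y\sim N(ye_0,\ I-\delta e_te_t^{\mathsf T}).$$
Let $Q$ be the marginal law of $x$. Proposition 1 bounds $K$ by an absolute constant. Also $\Lambda_i\le2$, $\|\Sigma^{-1}\|\le2$ and $\mu=e_0$. For $b_\theta=(e_0+e_\theta)/\sqrt2$,
$$R^2(b_\theta)=1/(3-\delta\mathbf 1\{\theta=t\}).$$
A wrong selection therefore costs at least $\delta/9$.

The observations depend on $t$ only through $k+1$ independent Gaussian vectors, namely $s$ and the $k$ reference genotypes given their phenotypes. Their relative entropy with respect to the model with $\delta=0$ is
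$$\frac{k+1}2\{-\delta-\log(1-\delta)\}\le\frac{(k+1)\delta^2}2\le\frac{\log M}8 .$$
Under a uniform prior on $t$, Fano's inequality gives $\mathbb P(\hat\theta\ne t)\ge1-1/8-\log2/\log M\ge3/8$. The claim follows.

**Part (b).** Take $n=k=H=1$ and $y_1=a_1=1$, with the participant and the decoy both drawn from $Q^{\otimes N}$. Then $J=1$, $\mu=0$, $s^{(\mathrm{tr})}=x+w$ and $\hat\mu=x-w$.

Fix a unit vector $v\in\mathbb R^p$ and a set $A$ of positive probability under $Q*Q$. Learner $\theta$ places $v$ in the $\theta$th block whose sum lies in $A$, and zero elsewhere. If there is no such block, its output is arbitrary. As $N\to\infty$, at least $M$ such blocks exist with probability tending to one. On that event, the $M$ errors are independent copies of a variable $\zeta$, whose law is that of $\langle v,x_1-w_1\rangle$ given $x_1+w_1\in A$, for a single block $(x_1,w_1)$.

Thus (1) gives $\mathbb E\max_{\theta\le M}|\zeta_\theta|\le C\sqrt{K\log(eM)}$. By Markov's inequality and independence,
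$$\mathbb P\big(|\zeta|>2C\sqrt{K\log(eM)}\big)\le(\log2)/M\qquad\text{for every }M .$$
So $\zeta$ is sub-Gaussian. It is also symmetric, and hence $\mathbb Ee^{\lambda\zeta}\le e^{CK\lambda^2}$ for all $\lambda$. Since $A$ was arbitrary, the same bound holds almost surely given $x_1+w_1$. A countable dense set of vectors $\lambda v$ and Fatou's lemma make it simultaneous over all vectors.

**Part (c).** Let $y_i=\pm1$ be balanced, and consider two experiments.

In the first, $x_i\sim N(0,2I)$. Then $\Lambda_i\le2$, $\mu=0$ and $s\sim N(0,2nI)$.

In the second, draw $\mu\sim N(0,I/n)$ and then $x_i\sim N(y_i\mu,I)$. Here $\Lambda_i\le2e^{\|\mu\|^2}$, which is at most $2e^2$ with probability tending to one. Moreover, $s=n\mu+\sqrt n\,g$ for a standard normal $g$ independent of $\mu$. Thus again $s\sim N(0,2nI)$, while $\langle\mu,s\rangle/\|s\|\to1/\sqrt2$ in probability.

The observations have the same law in both experiments, and the two targets differ by more than $2/3$ with probability tending to one. The two probabilities of an error larger than $1/3$ therefore sum to at least $1-o(1)$. If the second is the larger, fix a value of $\mu$ with $\|\mu\|^2\le2$ that attains it up to $o(1)$. ∎

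## S.5 Proofs of Propositions 1 and 2

**Proof of Proposition 1.** (a) We use standard arguments for forgetting and concentration in Markov chains (Del Moral and Guionnet, 2001; Marton, 1996). The hidden states of $x$ and $w$ form a chain with kernel $T_l\otimes T_l$, which lies between $\eta^2\gamma_l\otimes\gamma_l$ and $\gamma_l\otimes\gamma_l$.

Given $x+w$, this pair process is again Markov. Its kernel is proportional to $(T_l\otimes T_l)(h,z)\psi_l(z)$, where $\psi_l(z)$ is the probability of the observed block sums at positions $l,\dots,d$ given the state $z$ at position $l$. Every row of this kernel dominates $\eta^2$ times the probability vector proportional to $(\gamma_l\otimes\gamma_l)\psi_l$. Two copies of the conditional chain can therefore be coupled to meet with probability at least $\eta^2$ at each step.

Write $v=(v_1,\dots,v_d)$. By symmetry, $\langle v,x-w\rangle$ has conditional mean zero. Its $l$th block contribution ranges over an interval of length at most $2B\|v_l\|$. By the coupling, the $l$th increment of its Doob martingale lies in a predictable interval of length
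$$\ell_l=2B\sum_{i\ge l}(1-\eta^2)^{i-l}\|v_i\| .$$
Young's inequality gives $\sum_l\ell_l^2\le4B^2\eta^{-4}\|v\|^2$. Hoeffding's lemma bounds the conditional exponential moment by $\exp(\sum_l\ell_l^2/8)$, which proves (a).

(b) Given $x+w=2z$, the difference $D$ has a symmetric density proportional to $\exp\{-\Psi(z+D/2)-\Psi(z-D/2)\}$. Its potential has Hessian at least $I/(2K)$. The Brascamp–Lieb inequality bounds the covariance of every exponential tilt of this density by $2KI$. Its log-Laplace transform is therefore at most $K\|v\|^2$.

(c) For a concatenation, the blocks remain independent given the sum, so their exponential moments multiply. For $Ax$, condition first on $x+w$, and then use the tower property. ∎

**Proof of Proposition 2.** Here $\operatorname{Cov}(s)=nI$. Put $S=s/\sqrt n$ and
$$U=\sqrt q\,S+\sqrt{1-q}\,g,\qquad V=\sqrt{1-q}\,S-\sqrt q\,g .$$
Then $s_{\mathrm G}^{(\mathrm{tr})}=\sqrt{qn}\,U$ and $\hat\mu_{\mathrm G}=V/\sqrt{(1-q)n}$. Let $b$ be the unit vector proportional to $(U_l^2-1)_{l\le p}$.

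The pairs $(U_l,V_l)$ are i.i.d., and their moments of each fixed order are bounded uniformly in $n$. Let $\kappa$ be the third moment of one standardized variant multiplied by $n^{-1}\sum_iy_i^3$. By assumption, $\kappa$ is a nonzero constant. Direct calculation gives
$$\mathbb E[V_l(U_l^2-1)]=q\sqrt{1-q}\,\kappa/\sqrt n,\qquad \mathbb E(U_l^2-1)^2\to2 .$$
By Chebyshev's inequality,
$$\langle\hat\mu_{\mathrm G},b\rangle=\{1+o_p(1)\}\,\frac{q\kappa\sqrt p}{\sqrt2\,n}+O_p(n^{-1/2}).$$
This diverges in absolute value when $p/n^2\to\infty$. ∎
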